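# The optimal compression threshold for radially expanding Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large supersonic expanding solutions of the radially symmetric isentropic Euler equations with $1<\gamma<3$. Cai, Chen and Wang, and later Chen, El-Katri, Hu and Shen, proved that sufficiently strong compression causes blow-up. We determine how strong it must be. If $N$ is a scale-invariant bound on the initial rarefaction, the critical compression is an explicit function $\Psi(N)$ with $\Psi(0)=0$. It is exact for both wave families in the hypersonic limit. For the forward family it is sharp at every admissible Mach number, up to a factor depending only on $\gamma$ and the dimension. In particular, without rarefaction, arbitrarily weak compression causes blow-up. With enough rarefaction, global smooth solutions can contain arbitrarily strong compression.

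## 1. Introduction

Let $d\in\{2,3\}$ and $m=d-1$. Unless stated otherwise, $1<\gamma<3$. We consider
$$
(r^m\rho)_t+(r^m\rho u)_r=0,\qquad u_t+uu_r+\rho^{-1}(K\rho^\gamma)_r=0 .
$$
A *classical solution on $[0,T)$* is a $C^1$ solution on $(0,\infty)\times[0,T)$ with $\rho>0$, and with $\rho,u$ bounded on each strip $t\le T'<T$. Put
$$
\theta=\frac{\gamma-1}{2},\qquad p=\frac{\gamma+1}{4},\qquad q=\frac{3-\gamma}{4}=1-p,\qquad \mu=\frac{(d-1)(\gamma-1)}4<1 .
$$
The letter $C$ denotes positive constants depending only on $\gamma$ and $d$.

Let $h=\sqrt{K\gamma}\,\rho^\theta$ be the sound speed, $c_\pm=u\pm h$, $w=u+h/\theta$ and $z=u-h/\theta$. With $\partial_\pm=\partial_t+c_\pm\partial_r$, the equations read
$$
\partial_+w=-\frac{muh}{r},\qquad \partial_-z=\frac{muh}{r}. \tag{1}
$$
We work in the expanding regime $z\ge0$. Following [CEHS], set
$$
\alpha_+=w_r+\frac{muh}{rc_+}=-\frac{w_t}{c_+},\qquad \alpha_-=z_r-\frac{muh}{rc_-}=-\frac{z_t}{c_-}.
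$$
Positive values mean rarefaction and negative values mean compression.

### Previous results

In one dimension, every compression causes blow-up (Lax [L]; Chen, Pan and Zhu [CPZ]). For radial expanding flows the following was known.

* Cai, Chen and Wang [CCW, Theorem 2.2] assume $z_0\ge 0$, $u_0\le C_0$, vacuum at the origin, and uniformly bounded Lagrangian gradients. They prove blow-up before a time $T\gtrsim r/C_0$ if a weighted gradient lies below $-G$. For $\gamma<5/3$, $G$ is a constant multiple of $C_0r^{-1}(\bar v+MT)^q$, where $\bar v=\sup 1/(r^m\rho_0)$ and $M$ bounds the gradients. For $\gamma>5/3$ the threshold rests on the bound $1/(r^m\rho)=O(t^{2/(\gamma-1)})$. The threshold stays positive as $M\to0$.
* Chen, El-Katri, Hu and Shen [CEHS] prove global existence when $\alpha_\pm\ge0$ initially, and blow-up when $\alpha_+$ or $\alpha_-$ is very negative somewhere. They do not treat weak compression, and they expect that some shock-free solutions contain it.
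* For $\gamma=3$, Abreu, Chen, El-Katri and Lima [ACEL, §3.1] consider purely compressive data on a half-line. They prove blow-up if, in addition, $\alpha_+(r_0,0)<-m(\sup c_+)^2/(2r_0\inf c_-)$ at some point.

Strong-compression results for non-isentropic and inward flows are in [CEH, CEHS2]. The stability of rarefactive flows is studied in [E].

### New results

For $N\ge0$ and $1<S\le\infty$, put $V_N(s)=1+N(s-1)$ and
$$
\boxed{\ \Psi_S(N)=\Big(p\int_1^S V_N(s)^{-1-p}\,s^{-\mu}\,ds\Big)^{-1}-N,\qquad \Psi=\Psi_\infty .\ }
$$
Then $\Psi_S\downarrow\Psi$ as $S\to\infty$, and $\Psi(0)=0$. For $N>0$, integration by parts gives
$$pN\int_1^\infty V_N^{-1-p}s^{-\mu}\,ds=1-\mu\int_1^\infty V_N^{-p}s^{-1-\mu}\,ds.$$
Hence $\Psi$ is positive and continuous on $(0,\infty)$. Using the left side for small $N$ and the right side for large $N$, we get
$$
\Psi(N)\sim \frac{N^{1-\mu}}{p\,\mathrm B(1-\mu,p+\mu)}\quad(N\to0),\qquad \Psi(N)\sim\mu\,\mathrm B(q,p+\mu)\,N^{q}\quad(N\to\infty), \tag{2}
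$$
where $\mathrm B$ is the Beta function.

We measure rarefaction against the weight
$$
F=r^m\rho\,u\,U,\qquad U=\sqrt{u^2+h^2/\theta}.
$$
Fix a family $\pm$, a point $r_0>0$, and numbers $N\ge0$ and $S\in(1,\infty]$. Our hypotheses concern only the data on a closed interval $I\subset(0,\infty)$.

**(H1)** $z_0\ge0$ on $I$. For the $-$ family, also $z_0(r_0)>0$.

**(H2)** For the $+$ family, $I=[r_0,r_2]$ with $r_2\le\infty$, and either $r_2\ge Sr_0$ or $z_0(r_2)\ge w_0(r_0)$. For the $-$ family, $I=[r_1,r_0]$ and
$$w_0(r_1)\le z_0(r_0)\Big(1+\frac{r_0-r_1}{(S-1)r_0}\Big).$$

**(H3)** $r_0^d\rho_0(r_0)\max\{c_+\alpha_+,\,c_-\alpha_-\}\le NF$ on $I$ at $t=0$.

Near $r_0$ and at high Mach number, (H3) says roughly that $r\alpha_\pm/u\le N$. Define the compression strength $\Gamma$ and an amplitude ratio $\Lambda>1$ by
$$
\Gamma=-\frac{r_0\,\alpha_\pm(r_0,0)}{u_0(r_0)},\qquad
\Lambda=\begin{cases}\min\{2,\ w_0(r_0)/\inf_I z_0\}&\text{for }+,\\[2pt] \sup_I w_0/z_0(r_0)&\text{for }-.\end{cases}
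$$

**Theorem 1 (blow-up).** *There is $C=C(\gamma,d)$ with the following property. If a classical solution on $[0,T)$ satisfies (H1)–(H3) and*
$$
\Gamma>\Lambda^{C}\,\Psi_S(N),
$$
*then $T<\infty$. If $S<\infty$, then $T\le 2S^\mu(S-1)r_0/R_0$, where $R_0=w_0(r_0)$ for $+$ and $R_0=z_0(r_0)$ for $-$.*

**Theorem 2 (optimality).** *Let $N>0$ and $S=\infty$. In each case below there is a global classical solution whose data satisfy (H1)–(H3) and Assumption 2.1 of [CCW].*

*(a) The family is $+$, the Mach number $u_0(r_0)/h_0(r_0)>1/\theta$ is prescribed arbitrarily, and $\Gamma\ge\Psi(N)/C$.*

*(b) The family is either one, $\Gamma$ is any prescribed number in $[0,\Psi(N))$, and $\Lambda$ is arbitrarily close to $1$.*

Since $\Lambda\le2$ for the forward family, its critical compression lies between $\Psi(N)/C$ and $C\Psi(N)$ at every Mach number above $1/\theta$, whatever the size of the data. By (b), Theorem 1 fails for either family if $\Psi(N)$ is lowered at even one $N>0$. Theorem 2 also confirms and quantifies the expectation in [CEHS].

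**Theorem 3 (no threshold without rarefaction).** *Let $1<\gamma\le3$. Suppose that on a half-line $[r_1,\infty)$ with $r_1>0$ we have $z_0\ge0$ (with $z_0>0$ if $\gamma=3$) and $\alpha_\pm(\cdot,0)\le0$. Then every classical solution has finite lifespan, unless the data are steady there, that is, unless $\alpha_\pm(\cdot,0)\equiv0$ on $[r_1,\infty)$.*

This removes the strong-compression hypothesis from the theorem of [ACEL].

Theorem 1 needs neither vacuum at the origin nor global gradient bounds: (H3) holds for some $N$ whenever $I$ is compact. In the class of [CCW] one has $w_0(0)=0$. So for the $-$ family, (H2) can always be met with $S=\infty$ when $z_0(r_0)>0$, and the separation condition of [CCW, Theorem 2.2(ii)] is not needed. In that class $z_0(r_0)=0$ forces $z_0'(r_0)=0$, so the excluded points have $\Gamma=m\theta/(1-\theta)$.

Optimality here refers to criteria in terms of $\Gamma$ and $N$. We do not classify all individual data, and we do not optimize the exponent $C$.

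The proof has two new ingredients. One is an invariant region $c_\pm\alpha_\pm\le MF$, valid for all $1<\gamma<3$ (§3). The other is an integral inequality that controls the geometric coupling using only a one-sided bound on the opposite wave (§4).

## 2. Preliminaries

Suppose $z_0\ge0$ on $I$. Let $\Omega=\Omega(I)$ be the domain of determinacy of $I$ in $t<T$. It lies between the $+$ characteristic from the left endpoint and the $-$ characteristic from the right endpoint.

Since $\partial_-z\ge (mh/r)z$, the inequality $z\ge0$ persists along $-$ characteristics from $I$, and these cover $\Omega$. This is the invariant region of [GQC, CCW]. By (1), $z$ increases along $-$ characteristics and $w$ decreases along $+$ characteristics. Thus in $\Omega$
$$
\inf_Iz_0\le z<w\le\sup_Iw_0,\qquad 0<h\le\theta u,\qquad z\le c_-<c_+\le w\le 2u .
$$

We will repeatedly use the following comparison principle.

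**(CP)** Suppose continuous functions $D_\pm$ satisfy $\partial_\pm D_\pm\ge k_\pm D_\pm+l_\pm D_\mp$ in $\Omega$, with $k_\pm,l_\pm$ continuous and $l_\pm\ge0$. If $D_\pm\ge0$ initially, then $D_\pm\ge0$ in $\Omega$.

To prove it, integrate along characteristics in a compact characteristic triangle and apply Gronwall's inequality to the maximum of the negative parts.

To treat both families together, fix a sign and write
$$
\epsilon=\pm h/u\in[-\theta,\theta],\quad c=u(1+\epsilon),\quad \bar c=u(1-\epsilon),\quad R=u(1+\epsilon/\theta),\quad \bar R=u(1-\epsilon/\theta),
$$
$$
\partial=\partial_\pm,\qquad \alpha=\alpha_\pm,\qquad\beta=\alpha_\mp,\qquad a=c\alpha=-R_t,\qquad b=\bar c\beta=-\bar R_t .
$$
From (1) and $\bar R_r=\beta+m\epsilon u^2/(r\bar c)$ we obtain
$$
\partial R=-\frac{m\epsilon u^2}{r},\qquad \partial\ln\rho=-\beta-\frac{mu^2}{r\bar c},\qquad \partial\ln u=\epsilon\beta+\frac{mh^2}{r\bar c}. \tag{3}
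$$
Consequently
$$
\partial\ln(r^m\rho)=-\beta-\frac{mh^2}{r\bar c},\qquad \partial\ln(r^m\rho u)=-\frac bu,\qquad U\,\partial U=\epsilon ub. \tag{4}
$$

Differentiate the equation for $R$ in $t$. Using $c=pR+q\bar R$, $\epsilon u^2=\theta(R^2-\bar R^2)/4$ and $cR_r=a-m\epsilon u^2/r$, we get
$$
c\,\partial a=-(pa+qb)a+\frac m{2r}\big[(\theta u^2-h^2)b-(\theta u^2+h^2)a\big]. \tag{5}
$$
By (3), this is equivalent to the Riccati equation of [CEHS, Lemma 3.1]:
$$
\partial\alpha=-p\alpha^2-q\alpha\beta+A\beta-B\alpha, \tag{6}
$$
where
$$
A=\frac{\mu u}{r}\chi_0(\epsilon),\quad \chi_0(\epsilon)=\frac{(1-\epsilon)(1-\epsilon^2/\theta)}{(1+\epsilon)^2},\qquad
\frac{rB}{c}=\frac m{(1+\epsilon)^2}\Big[\frac{\theta+\epsilon^2}2-\frac{\epsilon(\theta-\epsilon)}{1-\epsilon}\Big].
$$
These equations hold for $C^1$ solutions, as one sees by differentiating the integrated characteristic equations with respect to the foot point. We record that
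$$
A>0,\qquad B-A=\frac{4qmu^2h^2}{rc^2\bar c},\qquad \Big|\frac{rB}c-\mu\Big|\le C|\epsilon|,\qquad \frac{rB}{c}\le\mu\ \text{ if }\epsilon\ge0. \tag{7}
$$
The last inequality follows from $\theta+\epsilon^2\le\theta(1+\epsilon)^2$ for $0\le\epsilon\le\theta$.

**Proof of Theorem 3.** The bounds in $\Omega$ and identities (3) and (5) remain valid for $\gamma=3$, where $c_-=z>0$. In all cases $\theta u^2>h^2$. By (5) and (CP), $a,b\le0$ in $\Omega([r_1,\infty))$.

Take the $+$ family. If the data are not steady, then $a<0$ somewhere in $\Omega$, because $a=0>b$ implies $\partial a<0$. Along the $+$ characteristic from such a point, $y=-r^\mu a$ satisfies
$$\frac{dy}{dr}\ge \frac{p\,y^2}{c^2r^\mu},$$
by (5) and $\theta u^2+h^2\le\theta c^2$. Since $c\le w$ is bounded on this curve and $\mu\le1$, $y$ becomes infinite at a finite radius. By (3), $wr^\mu$ is nondecreasing on the curve, and $c\ge w/2$. So a global solution would reach that radius in finite time, which is impossible. ∎

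## 3. A one-sided gradient bound

The idea of deriving a density lower bound from an invariant region for gradients is due to G. Chen [C], and was used in [CCW]. The weight $F$ makes it work for all $1<\gamma<3$, with no sign condition on $\alpha_\pm$.

**Proposition 4.** *Let $M\ge0$. If $z_0\ge0$ and $c_\pm\alpha_\pm\le MF$ on $I$ at $t=0$, then $c_\pm\alpha_\pm\le MF$ in $\Omega(I)$. Moreover, if $(r,t)\in\Omega(I)$ lies on the $+$ characteristic from $\xi$, then*
$$
\frac1{r^m\rho(r,t)}\le \frac4{\xi^m\rho_0(\xi)}+4M(r-\xi).
$$

Since $r-\xi\le w_0(\xi)t$, this bound is linear in $t$ also for $5/3<\gamma<3$.

*Proof.* By (4), $c\,\partial F=-\kappa bF$, where
$$
\kappa=(1+\epsilon)\Big(1-\frac{\epsilon}{1+\epsilon^2/\theta}\Big)=1-\frac{\epsilon^2(\theta-\epsilon)}{\theta+\epsilon^2}.
$$
The first form gives $\kappa\ge1-\epsilon^2$ for $\epsilon\ge0$ and $\kappa\ge1+\epsilon$ for $\epsilon\le0$. Together with the second form, this yields
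$$
2q\le\kappa\le1,\qquad 1-\kappa\le2\epsilon^2. \tag{8}
$$

Suppose a function $G$ satisfies $c\,\partial G=-(\tilde\kappa b+j)G$. Put $D=G-a$ and $\bar D=G-b$. Substitution in (5) gives
$$
\begin{aligned}
c\,\partial D={}&(1-\tilde\kappa)G^2+\Big(\frac{mh^2}r-j\Big)G+\Big[(\tilde\kappa-q)G+\frac m{2r}(\theta u^2-h^2)\Big]\bar D\\
&-\Big[pG+pa+qb+\frac m{2r}(\theta u^2+h^2)\Big]D .
\end{aligned}\tag{9}
$$
Take $G=MF$, $\tilde\kappa=\kappa$ and $j=0$. By (8), the first two terms and the coefficient of $\bar D$ are nonnegative for both families. Now (CP) proves the first claim.

Along the $+$ characteristic, $d(1/F)/dr=\kappa b/(c^2F)\le M/c^2$. Let $w_*$ be the value of $w$ at the endpoint $(r,t)$. On the curve we have $c,U\ge u\ge w_*/2$, and at the endpoint $uU\le w_*^2$. Integration gives the second claim. ∎

## 4. An integral inequality

In the next lemma, $V$ may oscillate and may be arbitrarily small. Only $V'$ is bounded, and only from above.

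**Lemma 5.** *Let $n\ge0$ and $L\ge1$. Let $V\in C^1[1,S]$ be positive, with $V(1)=1$ and $V'\le n$. Let $g(s,\ell)$ be locally Lipschitz on $[1,S]\times(0,\infty)$, and $C^1$ off the graph of a continuous function of $s$. Assume $L^{-1}\le g\le L$ and $|s\,\partial_sg|\le L$. Put*
$$
J(\tau)=\int_1^\tau s^{\mu-1}g(s,V)\,(V^q)'\,ds,\qquad \bar J(\tau)=\int_1^\tau s^{\mu-1}(V_n^q)'\,ds .
$$
*Then:*

*(i) $J\le CL^C\bar J$ on $[1,S]$.*

*(ii) If $|s\,\partial_sg|\le(1-\mu)g$, then $J\le(\sup g)\bar J$ on $[1,S]$.*

*Proof.* Set $\Phi(s,\ell)=s^{\mu-1}\int_0^\ell g(s,\lambda)\,q\lambda^{q-1}d\lambda$. By dominated convergence $\Phi$ is $C^1$, and
$$0\le\Phi\le Ls^{\mu-1}\ell^q,\qquad |\partial_s\Phi|\le2Ls^{\mu-2}\ell^q.$$
For any positive Lipschitz function $Z$,
$$
\int_{s_1}^{s_2}s^{\mu-1}g(s,Z)(Z^q)'\,ds=\Big[\Phi(s,Z(s))\Big]_{s_1}^{s_2}-\int_{s_1}^{s_2}(\partial_s\Phi)(s,Z(s))\,ds. \tag{10}
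$$

(ii) Here $\Phi$ increases in $\ell$, and $\partial_s\Phi$ is nonincreasing in $\ell$. Also $V\le V_n$, with equality at $s=1$. By (10), replacing $V$ by $V_n$ can only increase $J(\tau)$. The claim follows because $V_n'\ge0$.

(i) Let $s_n=1+1/n\le\infty$, and first suppose $\tau\le s_n$. Then $V_n\le2$ on $[1,\tau]$, so
$$\bar J(\tau)\ge\tfrac12qn\int_1^\tau s^{\mu-1}ds.$$
Define $\lambda\in(0,1)$ by $\lambda^q=(1-\mu)/(6L^2)$. Write $J=J_1+J_2$, where $J_1$ and $J_2$ are defined like $J$, with $\max(V,\lambda)$ and $\min(V,\lambda)$ in place of $V$.

The positive part of the integrand of $J_1$ is at most $Lq\lambda^{q-1}ns^{\mu-1}$. It therefore contributes at most $2L\lambda^{q-1}\bar J(\tau)$. If $V>\lambda$ on $[1,\tau]$, then $J_2(\tau)=0$. Otherwise, let $s_*$ be the first point where $V=\lambda$. The negative part of the integrand of $J_1$ then contributes at most
$$-L^{-1}s_*^{\mu-1}(1-\lambda^q)\le-\frac{5}{6L}s_*^{\mu-1}.$$
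On the other hand, (10) on $[s_*,\tau]$ gives
$$
J_2(\tau)\le L\lambda^qs_*^{\mu-1}\Big(1+\frac2{1-\mu}\Big)\le\frac1{2L}s_*^{\mu-1}.
$$
So in both cases $J(\tau)\le2L\lambda^{q-1}\bar J(\tau)\le CL^C\bar J(\tau)$.

Now let $\tau>s_n$. By (10) and $V\le V_n$,
$$
J(\tau)-J(s_n)\le L\tau^{\mu-1}V_n(\tau)^q+2L\int_{s_n}^\tau s^{\mu-2}V_n^q\,ds .
$$
For $s\ge s_n$ we have $V_n^q\le C(V_n^q-1)$. Moreover,
$$\bar J(\tau)=\tau^{\mu-1}(V_n(\tau)^q-1)+(1-\mu)\int_1^\tau s^{\mu-2}(V_n^q-1)\,ds.$$
Hence $J(\tau)-J(s_n)\le CL\bar J(\tau)$. Since $\bar J$ is nondecreasing, (i) follows. ∎

## 5. Proof of Theorem 1

Hypothesis (H2) for $S=\infty$ implies (H2) for every finite $S$, and $\Psi_S\downarrow\Psi$. So we may take $S<\infty$. We assume $\Gamma>0$ and $T>2S^\mu(S-1)r_0/R_0$, and prove that $\Gamma\le\Lambda^C\Psi_S(N)$. We often use $1+C(\Lambda-1)\le\Lambda^C$ for $C\ge1$.

**Step 1: the characteristic.** The characteristic of the chosen family from $r_0$ stays in $\Omega$ until it reaches the radius $Sr_0$.

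* For $+$ with $r_2\ge Sr_0$, this holds because $c_->0$.
* For $+$ with $z_0(r_2)\ge w_0(r_0)$, its speed is at most $w_0(r_0)$, while the right boundary of $\Omega$ has speed at least $z_0(r_2)$.
* For $-$, its speed is at least $z_0(r_0)$, while the left boundary has speed at most $w_0(r_1)$. By (H2), they cannot meet before time $(S-1)r_0/z_0(r_0)$.

Parametrize the curve by $s=r/r_0$, and let a prime denote $d/ds=(r_0/c)\partial$. Put $e=\epsilon u/(\theta R)=(1-\bar R/R)/2$. Then
$$
u=R(1-e),\qquad c=R(1-2qe),\qquad \epsilon=\frac{\theta e}{1-e},\qquad s(\ln R)'=-\frac{m\theta e}{1+\epsilon}. \tag{11}
$$
For $+$ we have $0<e\le\frac12$, and for $-$ we have $e<0$. In both cases the bounds of §2 give $|e|\le\Lambda-1$ and $|\epsilon|\le2|e|$.

By (11), $c\ge R/2\ge R_0s^{-\mu}/2$. So the curve reaches $s=S$ before time $T$.

**Step 2: an integrating factor.** Along the curve define
$$
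V=\exp\int_0^t\beta\,dt,\qquad \Theta=\frac R{R_0}\exp\int_1^s\Big(\frac{rB}c-\mu\Big)\frac{ds}s,\qquad y=-\frac{r_0\alpha}{R}\,\Theta V^qs^\mu .
$$
Then $y(1)=\Gamma u_0(r_0)/R_0\ge\Gamma/\Lambda$, and (6) becomes
$$
y'=ky^2-f,\qquad k=\frac{p}{(1-2qe)\Theta V^qs^\mu},\qquad f=\frac\mu q\,\Theta\,\chi(e)\,s^{\mu-1}(V^q)'. \tag{12}
$$
Here $\chi(e)=(1-e)\chi_0\big(\theta e/(1-e)\big)$. Since $\chi_0$ is smooth and positive on $[-\theta,\theta]$, we have $\chi(0)=1$, $\chi\ge1/C$ and $|d\chi/de|\le C$ on $(-\infty,\frac12]$.

By (4), $Vr^m\rho\le r_0^m\rho_0(r_0)$. Proposition 4 with $M=N/(r_0^d\rho_0(r_0))$ gives
$$
V'=\frac{r_0Vb}{c\bar c}\le N\frac{\sqrt{1+\epsilon^2/\theta}}{1-\epsilon^2}\le n:=\Lambda^CN. \tag{13}
$$

For $+$, (7) and (11) show that $\Theta$ is nonincreasing, so $\Theta\le1$. For $-$, they give
$$|s(\ln\Theta)'|\le C|e|\le Cs(\ln R)'.$$
In that case $1\le R/R_0\le\Lambda$, so $\Lambda^{-C}\le\Theta\le\Lambda^C$.

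**Step 3: the forcing term.** We claim that for every nonincreasing $\varphi\in C^1[1,S]$ with $\varphi(S)=0$,
$$
\int_1^Sf\varphi^2\,ds\le\Lambda^C\mu N\int_1^Ss^{\mu-1}V_N^{-p}\varphi^2\,ds. \tag{14}
$$

Let $e_*=\max_{[1,S]}|e|\le\Lambda-1$ and $\tilde e=|e|V^\theta$. By (3) and (11), $\beta$ cancels from the derivative of $\tilde e$:
$$s(\ln\tilde e)'=-\frac{m\theta}{1-\epsilon^2}+\frac{m\theta e}{1+\epsilon}.$$
Define
$$g_0(s,\ell)=\chi\big(\pm\min\{\tilde e(s)\ell^{-\theta},e_*\}\big).$$
Then $g_0(s,V(s))=\chi(e(s))$, and
$$1/C\le g_0\le1+Ce_*,\qquad |s\,\partial_sg_0|\le Ce_*(1+e_*).$$

For $+$, set $g=g_0$ and $\psi=\Theta\varphi^2$. For $-$, set $g=\Theta g_0$ and $\psi=\varphi^2$. In both cases $\psi$ is nonincreasing, $0\le\psi\le\varphi^2$, and
$$
C^{-1}\Lambda^{-C}\le g\le\Lambda^C,\qquad |s\,\partial_sg|\le C\Lambda(\Lambda-1)\,g .
$$
Hence there is $\Lambda_0=\Lambda_0(\gamma,d)>1$ such that Lemma 5(ii) applies when $\Lambda\le\Lambda_0$. When $\Lambda>\Lambda_0$, we apply Lemma 5(i) and absorb the constants into a power of $\Lambda$. Either way, $J\le\Lambda^C\bar J$. Integrating by parts twice,
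$$
\frac q\mu\int_1^S f\varphi^2=\int_1^S\psi J'=\int_1^S(-\psi')J\le\Lambda^C\int_1^S\psi\bar J'\le\Lambda^Cq\int_1^S\varphi^2s^{\mu-1}nV_n^{-p}.
$$
Since $N\le n=\Lambda^CN$, this proves (14).

**Step 4: a test function.** We complete the square, as in classical Sturm theory. By (12),
$$(y\varphi^2)'=k\varphi^2y^2+2y\varphi\varphi'-f\varphi^2\ge-\varphi'^2/k-f\varphi^2.$$
Assume also $\varphi(1)=1$. Integrate, and use (14) together with $V\le V_n\le\Lambda^CV_N$ and the bound on $\Theta$. This gives
$$
y(1)\le\Lambda^C\mathcal E(\varphi),\qquad \mathcal E(\varphi)=\int_1^S\Big(\frac1pV_N^qs^\mu\varphi'^2+\mu Ns^{\mu-1}V_N^{-p}\varphi^2\Big)ds .
$$

Let $Q(s)=\int_s^SV_N(\sigma)^{-1-p}\sigma^{-\mu}d\sigma$ and choose $\varphi=V_N^pQ/Q(1)$. Then
$$
\Pi:=V_N^qs^\mu\varphi'=\frac{pNs^\mu Q-V_N^{-p}}{Q(1)},\qquad \Pi'=p\mu Ns^{\mu-1}V_N^{-p}\varphi .
$$
Since $pNQ\le s^{-\mu}V_N^{-p}$, we have $\Pi\le0$, so $\varphi$ is admissible. Finally,
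$$
\mathcal E(\varphi)=\frac1p\int_1^S(\Pi\varphi)'\,ds=-\frac{\Pi(1)}p=\frac1{pQ(1)}-N=\Psi_S(N).
$$
Thus $\Gamma\le\Lambda\, y(1)\le\Lambda^{C}\Psi_S(N)$. ∎

## 6. Proof of Theorem 2

We take $r_0=1$ and $u_0(1)=1$. The plan is to insert a narrow compression into a rarefactive flow that later turns it into a rarefaction.

### 6.1 Inserting a compression

Call $C^1$ data *regular* if $0<z_0<w_0$, the functions $w_0,w_0',z_0'$ are bounded, and $w_0/r$ and $z_0/r$ are constant near $r=0$. Such data satisfy Assumption 2.1 of [CCW].

In the variable $x=\ln r$, the pair $(w/r,z/r)$ solves a diagonal quasilinear system on $\mathbb R$ with polynomial coefficients. We use the standard local theory [LY]: bounded $C^1$ data with bounded derivatives have a unique local $C^1$ solution, which continues as long as its $C^1$ norm stays bounded.

The continuity equation preserves $\rho>0$. By §2, $z>0$ persists, and $w$ and $w/r$ stay bounded. So the solution continues as long as $\alpha_\pm$ stay bounded.

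If $\alpha_\pm>0$ everywhere at some time, the solution is global. This is the existence theorem of [CEHS], and the argument is short. By (6) and (CP), positivity persists. Then $B\ge A$ gives $\partial\alpha\le A(\beta-\alpha)$, so by (CP) the functions $\alpha_\pm$ never exceed their joint supremum at that time.

**Lemma 6.** *Take regular data with $\alpha_\pm>0$, a family, and $\Gamma\ge0$. Along the characteristic of that family from $r=1$, consider*
$$
\frac{d\vartheta}{dt}=-p\vartheta^2-q\beta\vartheta+A\beta-B\vartheta,\qquad\vartheta(0)=-\Gamma. \tag{15}
$$
*Suppose that $\vartheta$ exists on $[0,t_*]$ and $\vartheta(t_*)>0$. Given $\eta>0$, choose $\phi\in C_c^\infty(\mathbb R)$ with*
$$\phi(0)=0,\qquad \phi'(0)=\min\phi'=-\Gamma-\alpha(1,0),\qquad \phi'\le\eta.$$
*Add $\delta\phi((r-1)/\delta)$ to the initial value of $R$, and leave $\bar R$ unchanged. For all small $\delta>0$, the new data are regular, satisfy $\alpha(1,0)=-\Gamma$, and have a global solution.*

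*Proof.* The claims about the data are immediate. Let $T_\delta$ be the lifespan of the perturbed solution, and consider times $t\le t_*$ with $t<T_\delta$.

Subtract the equations for $(w/r,z/r)$ and integrate along the perturbed characteristics. Only derivatives of the unperturbed solution occur. By Gronwall's inequality, the two solutions differ by $O(\delta)$ in the supremum norm. Hence their characteristics also converge as $\delta\to0$. By finite propagation speed, the solutions coincide outside a fixed compact set of radii.

To control the gradients we decouple the Riccati equations, as in [CYZ]. Regard $A$ as a function of $(r,R,\rho)$, and let $\rho_1(R)$ be the density at which $h=\theta R/4$. Put
$$
Y=\rho^{-q}\alpha+\int_{\rho_1(R)}^\rho A(r,R,\varrho)\,\varrho^{-q-1}d\varrho .
$$
By (3) and (6), $\beta$ cancels from $\partial Y$. Thus $\partial Y=d_0+d_1Y+d_2Y^2$, where the $d_i$ are continuous functions of $(r,w,z)$ on $\{r>0,\ 0<z<w\}$. The same substitution applies to (15).

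Now take either family and any sequences $\delta_i\to0$ and $\xi_i\to\xi\in(0,\infty)$. Along a subsequence, the perturbed values $\alpha^{\delta_i}(\xi_i,0)$ converge to some $\vartheta_0$. Either $\vartheta_0=\alpha(\xi,0)$, or the family is the perturbed one, $\xi=1$ and $\vartheta_0\ge-\Gamma$.

In both cases the equation in (15), along the unperturbed characteristic from $\xi$ and with initial value $\vartheta_0$, has a solution on $[0,t_*]$ that is positive at $t_*$. In the first case the solution is $\alpha$ itself. In the second, it lies above $\vartheta$, and it cannot tend to $+\infty$ because $p>0$. By continuous dependence for the $Y$ equation, $\alpha^{\delta_i}$ along the characteristic from $\xi_i$ converges uniformly to this solution.

If $T_{\delta_i}\le t_*$ for a sequence $\delta_i\to0$, we could choose $\xi_i$ in a compact set, and a family, so that $|\alpha^{\delta_i}|$ exceeds $i$ on the characteristic from $\xi_i$. This contradicts the convergence just proved. So $T_\delta>t_*$ for small $\delta$. The same argument shows that $\alpha^\delta_\pm(\cdot,t_*)>0$ everywhere for small $\delta$. The solution is therefore global. ∎

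The perturbation leaves the state at $r=1$ unchanged, and raises the initial values of $\alpha_\pm$ by at most $\eta+O(\delta)$.

### 6.2 Proof of (b)

Choose $\nu\in(0,N)$ with $\Gamma<\Psi(\nu)$. Take a smooth $u_0$ with $u_0'>0$, $u_0(1)=1$ and $u_0'(1)=\nu$, equal to $r$ near $0$ and to $\mathrm{const}-1/r$ for large $r$. Take $h_0=\eta\omega$, where $\omega>0$ is smooth, equal to $r$ near $0$ and to $1/r$ for large $r$. For small $\eta$ these data are regular, and $\alpha_\pm=u_0'(1+O(\eta))>0$.

Since $u_0'(1)>0$, there is an interval $I$ of length $O(\eta)$ that satisfies (H2) with $S=\infty$. Then $\Lambda=1+O(\eta)$, and (H3) holds with $\nu+O(\eta)$ in place of $N$. In $\Omega(I)$ we have $u=1+O(\eta)$ and $h=O(\eta)$.

Let $\sigma(t)=\nu/(1+\nu t)$. By (6),
$$
\partial(\alpha-\sigma)=-\big[p(\alpha+\sigma)+q\beta+B\big](\alpha-\sigma)+(A-q\sigma)(\beta-\sigma)-(B-A)\sigma .
$$
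The coefficients are bounded uniformly in $\eta$, and $B-A=O(\eta^2)$ by (7). Gronwall's inequality gives $\alpha_\pm=\sigma+O(\eta)$ in $\Omega(I)$ on bounded time intervals.

As $\eta\to0$, equation (15) therefore converges to
$$
\vartheta'=-p\vartheta^2-q\sigma\vartheta+\frac\mu s(\sigma-\vartheta),\qquad s=1+t,\quad \sigma=\frac\nu{V_\nu(s)}.
$$
The function $\sigma$ is a particular solution. The solution with value $-\Gamma$ at $s=1$ is
$$
\vartheta(s)=\frac\nu{V_\nu(s)}-\frac{V_\nu(s)^{-1-p}s^{-\mu}}{(\nu+\Gamma)^{-1}-p\int_1^sV_\nu(\tau)^{-1-p}\tau^{-\mu}d\tau}.
$$
Since $\Gamma<\Psi(\nu)$, the denominator is bounded below by a positive constant. So $\vartheta$ exists for all $s\ge1$ and is positive for large $s$.

Lemma 6 now applies for small $\eta$. Taking first $\eta$ and then $\delta$ small preserves (H1) and (H2), gives (H3) with $N$, and makes $\Lambda$ as close to $1$ as desired. ∎

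### 6.3 Proof of (a)

**The background.** Put $\nu=N/2$, $S_1=2+1/\nu$ and $M=\nu/\rho_0(1)$. Let $\zeta:[1,\infty)\to(0,1]$ be continuous and integrable, with $\zeta=1$ on $[1,S_1]$. Starting from the prescribed state at $r=1$, define the data for $r\ge1$ by the ordinary differential equations
$$c_+\alpha_+=c_-\alpha_-=\nu\zeta U.$$
These say that $\rho_t=0$ and $u_t=-\nu\zeta U$ at $t=0$. By the Euler equations, $r^m\rho_0u_0$ is constant and $U_r=\nu\zeta$. Also $z_0$ increases and $h_0$ decreases. So the data exist for all $r\ge1$, are bounded with bounded derivatives, and satisfy $c_\pm\alpha_\pm=\zeta MF$.

Extend them to $(0,1)$ as follows. On $(0,1-\delta']$ take $z_0=\frac12z_0(1)r$ and $w_0=z_0+\eta'r$. On $[1-\delta',1]$ interpolate linearly. For small $\eta'$ and $\delta'$, we have $\alpha_\pm>0$ on both pieces. This condition is open, and convex in $(w_0',z_0')$, so the two corners can be rounded off within $r<1$. The result is regular data with $\alpha_\pm>0$.

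**The rarefaction persists.** We work in $\Omega([1,S_1])$. By (3) and (4), $h$ decreases and $U$ increases along $+$ characteristics. Hence $h\le1$, $U\ge1$ and $u^2\ge\frac12$.

Apply (9) to $G=MF\exp(k_0(h^2-1))$ with $k_0=2/(\theta q)$. By (3),
$$
\tilde\kappa=\kappa+\lambda,\qquad j=\frac{\lambda mu^2}r,\qquad\text{where }\lambda=2k_0\theta h^2\frac c{\bar c}\ge2\epsilon^2 .
$$
Here we used $c/\bar c\ge q$. By (8), the first two terms of (9) are now nonpositive, and the coefficient of $\bar D$ is still nonnegative. Initially $G\le MF=a=b$. So (CP), applied to $-D$ and $-\bar D$, gives $a,b\ge G\ge MF/C$.

Follow the $+$ characteristic from $r=1$ for $1\le s\le S_1$, with the notation of §5. Since $V\ge1$, we have $r^m\rho\le\rho_0(1)$, and hence $\epsilon\le\sqrt2\,s^{-m\theta}$. Thus $\int\epsilon\,ds/s\le C$. By (4), (7) and (11), both $Vr^m\rho/\rho_0(1)$ and $\Theta$ lie in $[1/C,1]$. The formula for $V'$ in (13) then gives
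$$\nu/C\le V'\le C\nu.$$

**The compression is absorbed.** Define $y$ as in §5, with the solution $\vartheta$ of (15) in place of $\alpha$. By (12),
$$
y'\le CV_\nu^{-q}s^{-\mu}y^2-C^{-1}\nu s^{\mu-1}V_\nu^{-p},\qquad 0<y(1)\le\Gamma,
$$
for any $\Gamma>0$. Treating $\nu\le1$ and $\nu\ge1$ separately and using (2), we find
$$
\int_1^{S_1}V_\nu^{-q}s^{-\mu}ds\le\frac C{\Psi(\nu)},\qquad \int_1^{S_1}\nu s^{\mu-1}V_\nu^{-p}ds\ge\frac{\Psi(\nu)}C .
$$

Take $\Gamma=\delta_0\Psi(\nu)$, with $\delta_0=\delta_0(\gamma,d)$ small. As long as $y>0$, we have $1/y\ge1/\Gamma-C/\Psi(\nu)$, so $y\le2\Gamma$. If $y$ stayed positive, it would exist on all of $[1,S_1]$ and satisfy
$$y(S_1)\le(\delta_0+C\delta_0^2-1/C)\,\Psi(\nu)<0,$$
a contradiction. So $y$ reaches zero, and $y'<0$ there. Hence $\vartheta$ becomes positive.

Apply Lemma 6 with $\eta$ and $\delta$ small. The resulting global solution satisfies (H1)–(H3) with $I=[1,\infty)$ and $N=2\nu$. By (2), $\Gamma=\delta_0\Psi(N/2)\ge\Psi(N)/C$. ∎
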